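\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hm}{h_{\min}}
\newcommand{\htip}{h_{\rm tip}}
\newcommand{\rtip}{r_{\rm tip}}
\newcommand{\Lsb}{L_{\rm sb}}

\title{\bf Confinement and string breaking in holographic\\ linear quivers: an analytic solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rectangular Wilson loops in the gapped massive IIA backgrounds dual to balanced linear quivers, with the string free to move along both the radial and the quiver direction. Giliberti, Fatemiabhari and Nunez treated this problem numerically for three families of quivers. We treat it analytically, for every quiver and every gauge node. The renormalised energy of the connected string is exactly a universal function of the separation $L$ times the warp factor at a flavour stack, up to a length $L_c$ at least of the order of the confinement length. Either $L_c=\infty$, as in all three of their families, or there is a first-order transition at $L_c$. At large $L$ the energy always grows linearly, with a tension given by the inverse Cartan matrix. It does not saturate, contrary to the numerical fit. If the string may end on the flavour branes, screening sets in at a separation smaller than $20/\Lambda$ for every quiver, where $\Lambda$ is the radial cutoff.
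\end{abstract}

\tableofcontents

\section{Introduction}

In holography, the energy of a static quark-antiquark pair is that of a fundamental string hanging from the boundary \cite{Maldacena,ReyYee}. When the string sees a single radial coordinate, its equations reduce to quadratures and there are general criteria for confinement \cite{KSS,NPR}.

Dynamical quarks allow the string to break. This was studied with probe flavour branes in \cite{KKW} and with smeared backreacted ones in \cite{BCNP}. The latter work distinguishes the connected part of the potential from the energy of the two mesons into which the string can decay. The same distinction is important below.

Gapped backgrounds with a conformal UV and \emph{localised} flavour branes were obtained in \cite{CFNW1,CFNW2} by uplifting the soliton of Anabal\'on and Ross \cite{AR}. For a string held at a fixed value of the quiver coordinate $z$, the energy is a quiver-dependent number times a universal function \cite{CFNW2,CHINZ}. However, the warp factor depends on $z$, and a string at a generic fixed $z$ does not solve its equations of motion. Motion along the quiver was considered in \cite{FN}, in a related family of backgrounds.

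The closest work to ours is that of Giliberti, Fatemiabhari and Nunez \cite{GFN}. They posed the coupled problem in $r$ and $z$ and minimised the action numerically for three families of quivers. They saw that the string is drawn towards the flavour branes, and summarised their data by the fit
\begin{equation}\label{fit}
E(L)=-\frac{a}{L}+\frac{\gamma}{b}\left(1-e^{-bL}\right),
\end{equation}
which they read as a sequence of conformal, confining and screened regimes. The numerical method was later applied to entanglement entropy \cite{CFGH}. We know of no analytic treatment of the coupled problem. This paper provides one, for all balanced quivers.

\subsection{Main idea and outline}

We do not integrate the coupled equations. We bound the energy from below and find strings that reach the bound. The key fact is that the function $u=-\alpha/\alpha''$, which sets the local string tension, obeys $u''\le-\frac13$ away from the flavour branes, whatever the quiver. A string can therefore avoid these branes only over a bounded range of scales. This has two consequences.
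\begin{itemize}
\item The connected string settles on a flavour stack $k$ already near the cutoff. Its renormalised energy is
\begin{equation}
V(L)=\sqrt{u(k)}\;V_0(L)\qquad\text{for }L\le L_c,
\end{equation}
where $V_0$ is the potential of the five-dimensional soliton. If $k$ is a global minimum of $u$, then $L_c=\infty$. Otherwise the force drops discontinuously at $L_c$. In both cases the asymptotic tension is positive and we compute it (Theorem~\ref{thm:V}).
\item If the string is allowed to break, it is broken in the ground state for all $L\ge20/\Lambda$, however far the node is from the flavours (Theorem~\ref{thm:break}).
\end{itemize}
These results prove the attraction to the flavour branes observed in \cite{GFN}, and they replace eq.~\eqref{fit}. In the range $L>L_c$ we obtain bounds and asymptotics, but no closed formula.

Some of the ideas have precedents. The drift of a string in the internal space as a flow of the line operator appears in \cite{AM,PS}. Instabilities of long strings along internal directions were found in \cite{TZ,ASS}. The reflection argument for concavity is modelled on that of Bachas \cite{Bachas}. Calibrations and Riccati comparison are standard geometric tools.

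Section~\ref{sec:bg} describes the backgrounds and establishes the properties of $u$. Section~\ref{sec:wl} sets up the string problem in three stages. Section~\ref{sec:res} proves the two theorems, works out examples and compares with the numerical results. Section~\ref{sec:concl} concludes, and Appendix~\ref{app} contains the stability estimate.

\section{The supergravity background and the quiver}\label{sec:bg}

We proceed in three steps. We write the geometry, show that its warp factor is concave between flavour branes, and compute the minimum of the warp factor.

\subsection{Step 1: The geometry}

A balanced quiver has ranks $N_1,\dots,N_{P-1}>0$ and flavour numbers
\begin{equation}
F_j=2N_j-N_{j-1}-N_{j+1}\ge0,\qquad N_0=N_P=0 .
\end{equation}
Its rank function $R(z)$ is the piecewise linear function on $[0,P]$ with $R(j)=N_j$. It is concave. Following \cite{CT}, define the $C^2$ function $\alpha$ by $\alpha''=-81\pi^2R$ and $\alpha(0)=\alpha(P)=0$. We write
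\begin{equation}
u(z)=-\frac{\alpha}{\alpha''},\qquad h(z)=\sqrt{u(z)},\qquad h_k=h(k),\qquad \hm=\min h .
\end{equation}
The string-frame metric of \cite{CFNW2,GFN}, with the AdS radius set to one, is
\begin{align}
ds_{10}^2&=3\sqrt6\,\pi\,h(z)\left[ds_5^2+\frac{dz^2}{6u(z)}+\dots\right],\label{metric}\\
ds_5^2&=r^2\left(-dt^2+dx^2+dx_2^2+f\,d\phi^2\right)+\frac{dr^2}{r^2f},\qquad f=1-\frac{\mu}{r^4}-\frac{q^2}{r^6}.
\end{align}
The dots are non-negative terms along a Riemann surface and a fibred two-sphere. The dual is a four-dimensional ${\cal N}=1$ SCFT compactified on the $\phi$-circle. We take $\mu\ge0$, with $\mu$ and $q$ not both zero. This includes the supersymmetric case $\mu=0$ used in \cite{GFN}. Then $f$ is increasing, the space ends smoothly at its simple zero $r_*$, and
\begin{equation}\label{fbound}
1-r_*^4/r^4\le f<1 .
\end{equation}

At each integer $k$ with $F_k>0$ there is a \emph{stack} of D8 branes, extended along all directions but $z$. We call the open intervals between stacks \emph{chambers}. The ends $z=0,P$ are smooth points at which the two-sphere shrinks. We continue $u$ evenly through them, so the first chamber is $(-k_1,k_1)$, with $k_1$ the first stack, and similarly for the last one.

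\subsection{Step 2: Concavity of the warp factor}

\begin{lemma}\label{lem:conc}
The function $u$ is positive and Lipschitz. In every chamber it is smooth and
\begin{equation}\label{conc}
u''\le-\tfrac13 .
\end{equation}
In particular, all its local minima lie on stacks.
\end{lemma}

\begin{proof}
Put $A=\alpha/81\pi^2$, so that $A''=-R$ and $u=A/R$. The function $A$ is concave and positive inside $(0,P)$, with $A'(0)>0>A'(P)$. If $R$ is constant in the chamber, $u''=-1$.

Otherwise, after sending $z\to P-z$ if necessary, $R$ coincides in the chamber with $\tilde R=n(z-z_0)$, where $n>0$. Concavity gives $\tilde R\ge R$ on $[0,P]$, hence $z_0\le0$. Let $\tilde A$ be the cubic that coincides with $A$ in the chamber. Then
\begin{equation}\label{uform}
u=\text{const}-\frac{(z-z_0)^2}{6}+\frac{\tilde A(z_0)}{n(z-z_0)} .
\end{equation}
Fix $z_1>0$ in the chamber. Integrate $(z-z_0)\tilde A''$ over $[z_0,z_1]$ and $(z-z_0)A''$ over $[0,z_1]$. The boundary terms at $z_1$ agree, so
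\begin{equation}
\tilde A(z_0)=z_0A'(0)-\int_0^{z_1}(z-z_0)(\tilde R-R)\,dz-\int_{z_0}^0(z-z_0)\tilde R\,dz\le0 .
\end{equation}
The last term in \eqref{uform} is therefore concave, which proves \eqref{conc}. In the first chamber $z_0=0$ and $\tilde A(z_0)=0$. There $u=u(0)-z^2/6$, which is smooth and even, with $u(0)=A'(0)/N_1>0$. The last chamber is similar.
\end{proof}

\subsection{Step 3: The minimum of the warp factor}

Let $C$ be the Cartan matrix of $A_{P-1}$, so that $F=CN$ and $(C^{-1})_{ij}=\min(i,j)\,(P-\max(i,j))/P$.

\begin{lemma}\label{lem:min}
At each node $u(j)=(C^{-1}N)_j/N_j-\frac16$, and
\begin{equation}\label{hmin}
\frac{P-1}{3}\;\le\;\hm^2=\min_j\frac{(C^{-1}N)_j}{N_j}-\frac16\;\le\;\frac{1}{4\sin^2(\pi/2P)}-\frac16 .
\end{equation}
Both bounds are sharp. If there is a single stack, at $z=k$, then $\hm^2=k(P-k)/3$.
\end{lemma}

\begin{proof}
Integrating $A''=-R$ against the hat function at $j$ gives
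\[
2A(j)-A(j-1)-A(j+1)=\tfrac16(N_{j-1}+4N_j+N_{j+1})=N_j-\tfrac16(CN)_j .
\]
This is the formula for $u(j)$. By Lemma~\ref{lem:conc} the minimum of $u$ is attained at a node.

Let $t_k$ be the tent function with $t_k(0)=t_k(P)=0$ and $t_k(k)=1$. The Dirichlet Green function gives $A(k)=\frac{k(P-k)}{P}\int_0^P t_kR\,dz$. By concavity $R\ge N_kt_k$, with equality if $k$ is the only stack. Since $\int t_k^2\,dz=P/3$, we get $u(k)\ge k(P-k)/3\ge(P-1)/3$. The bound is reached by a single stack at $P-1$.

The vector $v_j=\sin(\pi j/P)$ is an eigenvector of $C$ with eigenvalue $4\sin^2(\pi/2P)$. Hence the average of $(C^{-1}N)_j/N_j$ with the positive weights $v_jN_j$ is the inverse of this eigenvalue. This gives the upper bound. It is approached by large ranks nearly proportional to $v_j$.
\end{proof}

\section{Wilson loops}\label{sec:wl}

In units of $3\sqrt6\,\pi\,T_{F1}$, the Nambu-Goto energy of a static string extended in $(x,r,z)$ is
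\begin{equation}\label{energy}
\cE=\int\sqrt{u(z)\,ds^2+\tfrac16r^2dz^2},\qquad ds^2=r^4dx^2+\frac{dr^2}{f(r)} .
\end{equation}
This is the functional of \cite{GFN}. We call the projection of the string to the $(x,r)$ plane its \emph{base curve}, and $s$ its base length. Note that $|dr|\le ds$.

The quarks sit at $x=\pm L/2$, at the cutoff $r=\Lambda>r_*$, and at the node $z=z^*$. We denote by $E_\Lambda(L;z^*)$ the least energy of a string joining them. Motion along the other directions only adds non-negative terms under the square root, and the $B$-field has no time component. So this is also the minimum over all static strings in ten dimensions.

The energy is the length in a continuous Riemannian metric, so minimisers exist \cite[Ch.~2]{BBI}. Inside a chamber they are smooth geodesics. This includes the points $z=0,P$ and $r=r_*$, through which the metric extends smoothly by reflection. A minimiser stays in $r\le\Lambda$, since replacing $r$ by $\min(r,\Lambda)$ would otherwise lower its energy. Varying $x$ alone shows that $ur^4dx/d\cE$ is constant along the whole string. The constant is non-zero, so $x$ is strictly monotonic.

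The following estimate, proved in Appendix~\ref{app}, is used throughout. We call a solution \emph{stable} if its second variation is non-negative for variations vanishing at its ends.

\begin{lemma}\label{lem:stab}
A stable solution that lies within one chamber, and whose base curve has nowhere vanishing velocity, satisfies
\begin{equation}\label{sigma0}
\int\frac{ds}{r}\le2\sigma_0,\qquad \sigma_0=2\log2+\frac{2}{\sqrt3}\arctan\left(3\sqrt3\right)=2.98\ldots<\log20 .
\end{equation}
This holds also when $f$ is replaced by $1$.
\end{lemma}

\subsection{Case I: motion in $x$ and $r$}\label{caseI}

At constant $z$ the energy is $h(z)$ times the base length. This case is known \cite{KSS,CFNW2,GFN}, and we only collect what we need. Let $\ell_\Lambda(L)$ be the least base length between the quarks. Wherever $r\ge r_0$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{basecal}
ds\ge r_0^2\,|dx|+\sqrt{(1-r_0^4/r^4)/f}\;|dr| .
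\end{equation}
Equality holds along the U-shaped geodesic turning at $r_0$, whose width is
\begin{equation}\label{Lr0}
L_\Lambda(r_0)=\frac{2}{r_0}\int_1^{\Lambda/r_0}\frac{dw}{w^2\sqrt{f(r_0w)(w^4-1)}} .
\end{equation}
The width decreases strictly from $\infty$ to $0$ as $r_0$ goes from $r_*$ to $\Lambda$. Applying \eqref{basecal} with $r_0$ the least radius of a given curve, we find
\begin{equation}\label{ell}
\ell_\Lambda(L)=\min_{r_*\le r_0\le\Lambda}\left[r_0^2L+2\int_{r_0}^\Lambda\sqrt{(1-r_0^4/r^4)/f}\;dr\right].
\end{equation}
Indeed, the derivative of the bracket is $2r_0(L-L_\Lambda(r_0))$, so its minimum is at $L_\Lambda(r_0)=L$, where the geodesic attains it. This geodesic is the unique shortest base curve. From \eqref{ell} and \eqref{fbound},
\begin{equation}\label{ellprop}
\ell_\Lambda'(L)=r_0^2,\qquad \ell_\Lambda(L)\le r_*^2L+2(\Lambda-r_*) .
\end{equation}

The \emph{universal potential} is $V_0(L)=\lim_{\Lambda\to\infty}[\ell_\Lambda(L)-2\Lambda]$. Parametrically, $L=L_\infty(r_0)$ and
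\begin{equation}\label{V0}
V_0=2r_0\int_1^\infty\left[\frac{w^2}{\sqrt{f(r_0w)(w^4-1)}}-1\right]dw-2r_0 .
\end{equation}
For $\mu=0$, expanding $f^{-1/2}$ gives the convergent series
\begin{equation}
L=\frac{1}{2r_0}\sum_{j\ge0}c_j\,{\rm B}\!\left(\tfrac{6j+3}{4},\tfrac12\right),\quad
V_0=\frac{r_0}{2}\sum_{j\ge0}c_j\,{\rm B}\!\left(\tfrac{6j-1}{4},\tfrac12\right),\quad
c_j=\binom{2j}{j}\frac{r_*^{6j}}{4^jr_0^{6j}},
\end{equation}
with ${\rm B}$ the Euler beta function. At short distance $V_0\simeq-8\pi^3/(\Gamma(\frac14)^4L)$. By \eqref{ellprop}, $V_0'=r_0^2>r_*^2$ and $V_0\le r_*^2L-2r_*$. Thus $V_0$ has a single zero $L_0$, and
\begin{equation}
L_0\ge2/r_* .
\end{equation}

\subsection{Case II: motion in $r$ and $z$}\label{caseII}

Near the cutoff we may set $f=1$ and $dx=0$. The energy becomes the length in the \emph{cone}
\begin{equation}\label{cone}
u(z)\,dr^2+\tfrac16r^2dz^2,\qquad r\ge0 .
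\end{equation}
Moving in $z$ costs an energy of order $r$, the same order as the mass of the quark. So the usual subtraction of $\Lambda h(z^*)$ per quark must be modified.

By scaling, the distance from $(r,z)$ to the apex has the form $rW(z)$, with $W$ Lipschitz and $\hm\le W\le h$. We call a shortest path to the apex a \emph{ray}, and we call $z$ \emph{attracting} if $W(z)=h(z)$. Global minima of $u$ are attracting.

\begin{lemma}\label{lem:ray}
An attracting point is a strict local minimum of $u$, hence a stack. Every ray reaches an attracting stack at some $r>0$ and runs along it to the apex.
\end{lemma}

\begin{proof}
Suppose $z$ is not a strict local minimum. Then the outward derivative of $u$ is non-positive on at least one side. On that side \eqref{conc} gives $u(z\pm\zeta)\le u(z)-\zeta^2/6$ for small $\zeta>0$. The path $\zeta=\epsilon(1-\sqrt r)$, $0\le r\le1$, has length at most
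\[
h+\frac{\epsilon^2}{12h}\int_0^1\left[\frac r4-(1-\sqrt r)^2\right]dr=h-\frac{\epsilon^2}{288h},\qquad h=h(z).
\]
So $z$ is not attracting.

Parametrise a ray by its length $\tau$. Since $d(rW)/d\tau=-1$ and $|dr/d\tau|\le1/h$,
\[
r\,\frac{dW}{d\tau}\le\frac Wh-1\le0 .
\]
The last inequality is strict except at the finitely many attracting points. Hence the ray never returns to a value of $z$ that it has left, and it can pause in $z$ only at an attracting stack. In particular $z$ is monotonic.

At an interior point of the ray lying in a chamber, the distance function $rW$ is differentiable and its gradient is minus the unit tangent. Thus
\begin{equation}\label{HJ}
\frac{dr}{d\tau}=-\frac Wu<0,\qquad \frac{W^2}{u}+6W'^2=1 .
\end{equation}
Lemma~\ref{lem:stab} now applies: while the ray is in a chamber, $\log r$ drops by at most $2\sigma_0$. There are finitely many chambers, so for small enough $r$ the ray stays on one stack, which is attracting.
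\end{proof}

We denote by $K(z^*)$ the non-empty set of attracting stacks met by rays from $(1,z^*)$. Along a ray that meets $k$, the function $W$ is the solution of the first-order equation in \eqref{HJ} that increases away from $W(k)=h_k$. This is how $W$ can be found in practice.

Lower bounds follow from the Cauchy-Schwarz inequality. If $w(z)$ is continuous and piecewise smooth, then both in the cone and in \eqref{energy},
\begin{equation}\label{cal}
\frac{w^2}{u}+6w'^2\le1\quad\Longrightarrow\quad|d(rw)|\le d\cE .
\end{equation}
In particular $W\ge w$ for any such $w$.

\subsection{Case III: motion in $x$, $r$ and $z$}\label{caseIII}

A \emph{half-string} is a curve from the quark at $x=L/2$ to the plane $x=0$, with a free end. By reflection, $E_\Lambda(L;z^*)$ is twice the least energy of a half-string. Cutting a minimal string at $x=\delta$ and reflecting each piece gives $2E_\Lambda(L)\ge E_\Lambda(L+2\delta)+E_\Lambda(L-2\delta)$. Since $E_\Lambda$ is continuous, it is concave. Also, directly from \eqref{energy},
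\begin{equation}\label{linear}
\hm\,r_*^2\,L\le E_\Lambda(L;z^*)\le h(z^*)\,\Lambda^2L .
\end{equation}

The coupled problem is related to the cone as follows. Measure $s$ from the quark along a minimal half-string, and let $S\ge\ell_\Lambda(L)/2$ be its total base length. Because $|dr|\le ds$,
\begin{equation}
r(s)\ge\bar r\equiv\Lambda-s .
\end{equation}
For $s\le\Lambda$, the curve $(\bar r,z(s))$ lies in the cone. We call it the \emph{shadow} of the string. Comparing \eqref{energy} with \eqref{cone}, the length of the shadow is at most the energy of the string. The triangle inequality then bounds the energy $\cE(s)$ accumulated up to $s$:
\begin{align}
\cE(s)&\ge\Lambda W(z^*)-(\Lambda-s)\,W(z(s))&&\text{for }s\le\Lambda,\label{shadow1}\\
\cE(s)&\ge\Lambda W(z^*)+\hm\,(s-\Lambda)&&\text{for }s\ge\Lambda .\label{shadow2}
\end{align}

\section{Analytic approach and results}\label{sec:res}

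\subsection{The connected string}

\begin{theorem}\label{thm:V}
For every balanced quiver and every node $z^*$, the limit
\begin{equation}
V(L)=\lim_{\Lambda\to\infty}\left[E_\Lambda(L;z^*)-2\Lambda W(z^*)\right]
\end{equation}
exists for all $L>0$ and is concave. Let $k$ be a stack in $K(z^*)$ with the largest $h_k$. There is a length $L_c$, with $2/r_*\le L_0\le L_c\le\infty$, such that:
\begin{enumerate}
\item[(i)] $V(L)=h_kV_0(L)$ for all $L\le L_c$.
\item[(ii)] $L_c=\infty$ if and only if $h_k=\hm$. Otherwise $V'(L_c^+)<V'(L_c^-)$, and $\hm V_0\le V<h_kV_0$ for $L>L_c$.
\item[(iii)] As $L\to\infty$, $V(L)=\hm r_*^2L+{\rm const}+o(1)$, with $\hm$ given by \eqref{hmin}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If every local minimum of $u$ is global, then $V(L)=\hm V_0(L)$ for all $L$ and all nodes. This covers all quivers with one flavour stack, and all reflection-symmetric quivers with two.
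\end{corollary}

The corollary follows from the theorem and Lemma~\ref{lem:ray}. We prove the theorem in four steps. In the first two, the quarks sit on an attracting stack $k$.

\paragraph{Step 1: quarks on an attracting stack.}
Writing $\ell=\ell_\Lambda(L)$, we claim that
\begin{equation}\label{sandwich}
h_k\min(\ell,2\Lambda)+\hm\max(\ell-2\Lambda,0)\le E_\Lambda(L;k)\le h_k\,\ell .
\end{equation}
The upper bound is the string at constant $z$. For the lower bound, take $s\le\min(S,\Lambda)$ and let $s'$ be the last value in $[0,s]$ with $W(z(s'))\le h_k$. Since $W(k)=h_k$, eq.~\eqref{shadow1} gives $\cE(s')\ge h_ks'$. Between $s'$ and $s$ we have $h\ge W>h_k$. Hence $\cE(s)\ge h_ks$. Any base length beyond $\Lambda$ costs at least $\hm$ per unit, and $S\ge\ell/2$. This proves \eqref{sandwich}.

Attaching two radial segments shows that $E_\Lambda(L;k)-2h_k\int^\Lambda dr/\sqrt f$ does not increase with $\Lambda$. It is bounded below by \eqref{sandwich}, and $f^{-1/2}-1$ is integrable at infinity. So
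\[
V_k(L)=\lim_{\Lambda\to\infty}\left[E_\Lambda(L;k)-2\Lambda h_k\right]
\]
exists. It is concave, and \eqref{sandwich} gives
\begin{equation}\label{Vk}
V_k=h_kV_0\quad(L\le L_0),\qquad \hm V_0\le V_k\le h_kV_0\quad(L\ge L_0).
\end{equation}
Now consider the half-string that descends radially to $r_*$, moves in $z$ to a global minimum of $u$, and then runs along $x$. It shows that
\begin{equation}\label{upper}
V_k(L)\le\hm r_*^2L+{\rm const}.
\end{equation}
Define $L_c(k)=\inf\{L:V_k<h_kV_0\}$. By \eqref{Vk}, \eqref{upper} and $V_0'>r_*^2$, we have $L_c(k)\ge L_0$, and $L_c(k)$ is finite exactly when $h_k>\hm$.

\paragraph{Step 2: the transition is of first order.}
Let $h_k>\hm$. Define the barrier
\[
B_k=\min\int\sqrt{\left(1-h_k^2/h^2\right)/6}\;|dz| .
\]
The integral runs from $k$ to the first point at which $h$ drops below $h_k$. The minimum is over the one or two directions in which this happens. Since $k$ is a strict local minimum, $B_k>0$.

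Put $\Delta_\Lambda(L)=h_k\ell_\Lambda(L)-E_\Lambda(L;k)$ and suppose that $\Delta_\Lambda(L)>0$. Then $\ell>2\Lambda$ by \eqref{sandwich}, so $r_*L>2$ by \eqref{ellprop}. Let $\rtip$ and $\htip$ be the values of $r$ and $h$ at the free end of a minimal half-string. The value $\htip$ is the minimum of $h$ along it, since otherwise freezing $z$ at that minimum would lower the energy. Also $\htip<h_k$, since $\Delta_\Lambda>0$. We show that
\begin{equation}\label{two}
h_k-\htip\ge\frac{2B_k}{r_*L},\qquad \rtip\le r_0,
\end{equation}
where $r_0$ is the turning point of the base geodesic of width $L$.

For the first inequality, let $s_1$ be the point at which $h$ first drops below $h_k$. Before it, $r\ge m\equiv\max(r_*,\Lambda-s_1)$ and
\[
d\cE\ge h_k\,ds+r\sqrt{\left(1-h_k^2/h^2\right)/6}\;|dz| .
\]
Therefore $h_k\ell/2>h_ks_1+B_km+\htip(\ell/2-s_1)$, that is, $(h_k-\htip)(\ell/2-s_1)>B_km$. On the other hand, \eqref{ellprop} and $r_*L>2$ give
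\[
\ell/2-s_1\le r_*\left(\tfrac12r_*L-1\right)+(\Lambda-s_1)\le\tfrac12r_*L\,m .
\]
The first inequality in \eqref{two} follows.

For the second, let $\beta$ be the half of the base geodesic, described by $x=x_\beta(r)$, and define
\[
\varphi(x,r)=r_0^2x+\int_{r_0}^r\sqrt{(1-r_0^4/\tilde r^4)/f(\tilde r)}\;d\tilde r .
\]
By \eqref{basecal}, $|d\varphi|\le ds$ for $r\ge r_0$, with equality along $\beta$. Suppose that $\rtip>r_0$, and let $p$ be the last point at which the base curve meets $\beta$. After $p$, the base curve lies in the region $r\ge r_0$, $0\le x\le x_\beta(r)$. Measuring $s$ from $p$ along both curves,
\[
\varphi\big(x_\beta(r(s)),r(s)\big)\ge\varphi\big(x(s),r(s)\big)\ge\varphi(p)-s=\varphi\big(\beta(s)\big).
\]
Along $\beta$ the function $\varphi$ increases with $r$, so $r(s)\ge r_\beta(s)$. Moreover the rest of $\beta$ is strictly shorter than the rest of the base curve, by uniqueness of the shortest base curve. Carrying the same profile $z(s)$ along $\beta$ thus gives a half-string of lower energy. This contradiction proves \eqref{two}.

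Inserting a segment along $x$ at the tip gives $E_\Lambda(L+\epsilon;k)\le E_\Lambda(L;k)+\htip\rtip^2\,\epsilon$. With \eqref{ellprop} and \eqref{two}, the right derivative of $\Delta_\Lambda$ is at least $(h_k-\htip)r_0^2\ge2B_kr_*/L$ wherever $\Delta_\Lambda>0$. So if $\Delta_\Lambda(L_1)>0$, then $\Delta_\Lambda(L)\ge2B_kr_*\log(L/L_1)$ for all $L>L_1$. Sending $\Lambda\to\infty$ and then $L_1\downarrow L_c(k)$,
\begin{equation}\label{jump}
V_k(L)\le h_kV_0(L)-2B_kr_*\log\frac{L}{L_c(k)}\qquad\text{for }L\ge L_c(k).
\end{equation}
The force drops at $L_c(k)$ by at least $2B_kr_*/L_c(k)$.

\paragraph{Step 3: quarks on an arbitrary node.}
We now show that the limit $V$ exists and that
\begin{equation}\label{reduce}
V(L)=\min_{k\in K(z^*)}V_k(L).
\end{equation}
For $k\in K(z^*)$, a ray from $(1,z^*)$ reaches $(\eta,k)$ for some $\eta>0$, after a length $W(z^*)-\eta h_k$. Scale this piece by $\Lambda$ and place it at $x=L/2$. On it $f=1+O(\Lambda^{-4})$. Continuing with a minimal half-string from $(\eta\Lambda,k)$ gives
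\begin{equation}\label{up}
E_\Lambda(L;z^*)-2\Lambda W(z^*)\le E_{\eta\Lambda}(L;k)-2\eta\Lambda h_k+O(\Lambda^{-3})=V_k(L)+o(1).
\end{equation}

For the opposite inequality, fix $L$ and take minimal half-strings along any sequence $\Lambda\to\infty$. From \eqref{up}, \eqref{shadow2} and $S\ge\ell_\Lambda/2$ we get $S=\Lambda+O(1)$. Let $r_m$ be the least radius, reached at $s_m$. Since $S\ge r_m^2L/2$, we have $r_m=O(\sqrt\Lambda)$. Since $\Lambda-r_m\le s_m\le S$, it follows that for $s\le\min(S,\Lambda)$
\begin{equation}\label{close}
\bar r\le r(s)\le r_m+|s_m-s|\le\bar r+O(\sqrt\Lambda).
\end{equation}

Rescale the shadows by $1/\Lambda$. They start at $(1,z^*)$, end within $o(1)$ of the apex, and have length at most $W(z^*)+o(1)$. By the Arzel\`a-Ascoli theorem and lower semicontinuity of length, a subsequence converges uniformly to a ray. By Lemma~\ref{lem:ray}, this ray runs along some $k\in K(z^*)$ for all radii below some $2\eta>0$.

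For large $\Lambda$ in the subsequence, the piece of string with $e^{-7}\eta\Lambda\le\bar r\le\eta\Lambda$ therefore has $|z-k|<1$. By \eqref{close}, this piece has $\int ds/r=7-o(1)>2\sigma_0$. By Lemma~\ref{lem:stab} it touches a stack, which can only be $k$. Say it does so at $s=s_1<\Lambda$.

By \eqref{shadow1}, the part of the string before $s_1$ has energy at least $\Lambda W(z^*)-(\Lambda-s_1)h_k$. Replace it by the same base curve at constant $z=k$, which has energy $h_ks_1$. The result is a half-string for a quark on $k$, so
\[
E_\Lambda(L;k)-2\Lambda h_k\le E_\Lambda(L;z^*)-2\Lambda W(z^*).
\]
Every sequence of cutoffs has a subsequence on which this holds for some $k\in K(z^*)$. Together with \eqref{up}, this proves \eqref{reduce}.

\paragraph{Step 4: conclusion.}
The function $V$ is concave by \eqref{reduce}. If all stacks in $K(z^*)$ have the same value of $h$, statements (i) and (ii) follow from Steps 1 and 2, with $L_c$ the least of the lengths $L_c(k')$, $k'\in K(z^*)$.

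Otherwise some $k'\in K(z^*)$ has $h_{k'}<h_k$. By \eqref{Vk}, $V=h_kV_0$ for $L\le L_0$, where $V_0\le0$, and $\hm V_0\le V\le h_{k'}V_0$ for $L\ge L_0$. So (i) and (ii) hold with $L_c=L_0$.

Finally, $V-\hm r_*^2L$ is concave, and it is bounded on $[L_0,\infty)$ by \eqref{Vk} and \eqref{upper}. It therefore has a limit, which is (iii).\qed

\subsection{String breaking}

A string may end on a D8 brane. Let $M$ be the least energy of a string from one quark to any stack, which is the mass of the lightest heavy-light meson. At the classical level the ground state energy of the pair is $\min(E_\Lambda(L;z^*),2M)$. The function $E_\Lambda$ is concave and obeys \eqref{linear}, so it increases strictly from $0$ to $\infty$. There is thus a unique breaking length $\Lsb$ with $E_\Lambda(\Lsb;z^*)=2M$, and the ground state energy is constant beyond it.

\begin{theorem}\label{thm:break}
Take any balanced quiver, any node $z^*$ and any $\Lambda>r_*$. A stable solution that joins the quarks without touching a stack has $L<20/\Lambda$, and $r>\Lambda/20$ everywhere on it. If $D$ is the distance in $z$ from $z^*$ to the nearest stack, then
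\begin{equation}\label{break}
\frac{\Lambda D}{\sqrt{12}}\le M\le\frac{\Lambda D}{\sqrt6},\qquad\qquad\frac{D}{\sqrt3\,h(z^*)\,\Lambda}\le\Lsb<\frac{20}{\Lambda}.
\end{equation}
\end{theorem}

\begin{proof}
Such a solution has $dx\ne0$ everywhere, so Lemma~\ref{lem:stab} applies. Since $f\le1$, we have $ds^2/r^2\ge r^2dx^2+dr^2/r^2$. The right-hand side is the metric of the hyperbolic plane, in which the quarks are a distance $2\,{\rm arcsinh}(\Lambda L/2)$ apart. Hence $\Lambda L\le2\sinh\sigma_0<20$. Every point of the string is within $\sigma_0$ of one end in this metric, so $r\ge e^{-\sigma_0}\Lambda>\Lambda/20$.

For $\Lambda L>2\sinh\sigma_0$ the minimal string must then touch a stack. Cutting it there gives two strings of energy at least $M$ each. So $\Lambda\Lsb\le2\sinh\sigma_0<20$.

Moving in $z$ at $r=\Lambda$ gives the upper bound on $M$. For the lower bound, let $D(z)$ be the distance to the nearest stack. In a chamber $(k_-,k_+)$, eq.~\eqref{conc} and $u>0$ give $u\ge(z-k_-)(k_+-z)/6\ge D(z)^2/6$. So $w=D(z)/\sqrt{12}$ satisfies the condition in \eqref{cal}. It vanishes on the stacks, so $M\ge\Lambda w(z^*)$. The lower bound on $\Lsb$ now follows from \eqref{linear}.
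\end{proof}

\subsection{Examples}

The first three examples are those of \cite{GFN}, and Corollary~\ref{cor} solves them for all $L$ and all nodes. The fourth displays the transition.

\subsubsection{Example 1: scalene triangle}

Here $N_j=Nj$, and the only stack is at $P-1$. We find
\begin{equation}
V(L)=\sqrt{\frac{P-1}{3}}\;V_0(L).
\end{equation}
A string held at $z^*=1$ would give instead the prefactor $h(1)=\sqrt{(P^2-2)/6}$, which is too large by a factor of order $\sqrt P$. For this node, eq.~\eqref{break} reads
\begin{equation}\label{scal}
\sqrt2\,\frac{P-2}{\sqrt{P^2-2}}\le\Lambda\Lsb<20 .
\end{equation}
The upper bound of Theorem~\ref{thm:break} is thus of the right order. The meson mass grows like $P$, as expected from the long chain of bifundamentals described in \cite{GFN}. But the tension at the node also grows like $P$, and the breaking length stays bounded.

\subsubsection{Example 2: isosceles triangle}

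Here $P$ is even, $N_j=N\min(j,P-j)$, and the only stack is at $P/2$. We find
\begin{equation}
V(L)=\frac{P}{\sqrt{12}}\;V_0(L).
\end{equation}
For $z^*=P/2$, eq.~\eqref{sandwich} gives $E_\Lambda=(P/\sqrt{12})\,\ell_\Lambda(L)$ exactly, at any cutoff.

\subsubsection{Example 3: isosceles trapezoid}

Here $N_j=N$, with stacks at $1$ and $P-1$. At the nodes $u(j)=j(P-j)/2-1/6$, so
\begin{equation}
V(L)=\sqrt{\frac{3P-4}{6}}\;V_0(L).
\end{equation}
For even $P\ge4$, the string at constant $z=P/2$ is a solution by symmetry. By Theorem~\ref{thm:break} it is unstable for $L\ge20/\Lambda$.

\subsubsection{Example 4: asymmetric trapezoid}

Take $N_j=2N$ for $j\le P-2$ and $N_{P-1}=N$. The stacks are at $1$ and $k=P-2$, and between them
\[
u(z)=\frac{z(P-z)}{2}-\frac{z}{2P}-\frac16 .
\]
For large $P$ we have $h_1^2\simeq P/2$ and $h_k^2\simeq P$, so $k$ is not a global minimum.

It is nevertheless attracting. Let $w$ vanish for $z\le P/2-\sqrt{12}\,h_k$, rise linearly to $h_k$ at $z=P/2$, and equal $h_k$ afterwards. For large $P$, we have $u\ge2h_k^2$ where $w$ rises, and $u\ge h_k^2$ for $z\ge P/2$. So \eqref{cal} gives $W(k)\ge h_k$.

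Quarks on this node therefore feel exactly $h_kV_0(L)$ up to a finite length $L_c\ge2/r_*$. There the force drops discontinuously, and at large distance it tends to $h_1r_*^2$. The ratio $h_k/h_1$ approaches $\sqrt2$ for large $P$.

\subsection{Discussion of the results}

The fit \eqref{fit} tends to a constant. By \eqref{linear}, it cannot describe the minimum of \eqref{energy} at large $L$, for any quiver or cutoff. The authors of \cite{GFN} do caution that their action does not describe the breaking itself, and that their numerics are unreliable at large separation.

Their published parameters allow a check of our formulas. For $P=10$ and $z^*=5$ they quote
\begin{center}
\begin{tabular}{lccc}
 & $a$ & $b$ & $\gamma$\\ \hline
isosceles triangle & $0.00709182$ & $52.8363$ & $21771.7$\\
isosceles trapezoid & $0.00862758$ & $52.8362$ & $26486.4$
\end{tabular}
\end{center}
In the first case the minimiser stays at $z=5$, where $u=25/3$. In the second their string stays on the symmetric solution of Example~3, where $u=37/3$. Both energies should be multiples of the same function $\ell_\Lambda(L)$. The two values of $b$ should then agree, and both $a$ and $\gamma$ should be in the ratio $\sqrt{37/25}=1.21655\ldots$ The quoted values do so to the digits shown here. In these two cases, the curve that was read as screening is that of a string which does not move along the quiver.

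The function $\ell_\Lambda(L)$ rises as $\Lambda^2L$ for $L\ll1/\Lambda$, and is close to $2\Lambda+V_0(L)$ for $L\gg1/\Lambda$. In the range $1/\Lambda\ll L\ll1/r_*$ it looks like a plateau at the mass of the two quarks. The fitted scale $1/b\approx0.02$ is far below the value $1/r_*=1$ used in \cite{GFN}. We therefore interpret the linear rise and the plateau in \eqref{fit} as effects of the cutoff. This is an interpretation, since the value of the cutoff is not stated in that paper.

Screening does occur, through the disconnected configuration. By Theorem~\ref{thm:break}, it occurs at a length set by the cutoff. For $L<\Lsb$ the minimal string touches no stack, so it stays at $r>\Lambda/20$. When $\Lambda\gg r_*$, the ground state passes to two mesons without ever probing the region responsible for confinement. With these massless flavours it has no confining window, however long the quiver is. A similar effect was noted for smeared flavours in \cite{BCNP}, where a flavour brane meets the test brane. Here it holds even when the flavour branes are arbitrarily far from the quark in $z$.

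The potential $V(L)$ of Theorem~\ref{thm:V} is accordingly the energy of the unbroken flux tube, the connected part in the language of \cite{BCNP}. That work also found a first-order transition in the connected potential, between two radial branches in the presence of massive flavours. The transition found here has a different origin, the competition between minima of the warp factor along the quiver.

\section{Conclusions and open questions}\label{sec:concl}

We have worked with a classical probe string in the backgrounds \eqref{metric}. Within this approximation, the following holds for every balanced quiver and every node.
\begin{itemize}
\item The divergent mass of the quark is $\Lambda W(z^*)$. It is smaller than the fixed-$z$ value unless the node is an attracting stack.
\item The connected potential is exactly $h_kV_0(L)$, either for all $L$ or up to a first-order transition at $L_c\ge2/r_*$.
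\item The asymptotic tension does not depend on the node. Restoring units, it is
\[
3\sqrt6\,\pi\,T_{F1}\,r_*^2\left[\min_j\frac{(C^{-1}N)_j}{N_j}-\frac16\right]^{1/2},
\]
and it obeys the sharp bounds \eqref{hmin}.
\item The ground state is screened beyond a length smaller than $20/\Lambda$.
\end{itemize}
Several questions remain.
\begin{itemize}
\item When $L_c$ is finite, we have no closed formula for it, or for $V(L)$ beyond it. Quivers with many minima may have several transitions.
\item We have not optimised the constant $20$. By \eqref{scal}, it cannot be lowered below $\sqrt2$.
\item The lifetime of the connected string, and corrections for a string lying on a D8 stack, are beyond the classical calculation.
\item It would be useful to find an analogue of \eqref{conc} for the quiver backgrounds of \cite{FN,CHINZ}, where the warp factor depends on two internal coordinates.
\end{itemize}

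\appendix
\section{The stability estimate}\label{app}

Here we prove Lemma~\ref{lem:stab}. Keep the base curve fixed and parametrise it by $d\sigma=ds/r$, with $0<\sigma<\Sigma$. A dot denotes $d/d\sigma$. Since $|dr|\le ds$, we have $|\dot r|\le r$. This is the only property of the base metric that we use.

In the chamber, introduce $dy=dz/(\sqrt6\,h)$. The energy becomes
\begin{equation}
\cE=\int r(\sigma)\,h(y)\sqrt{1+\dot y^2}\;d\sigma .
\end{equation}
We have $h_y=\frac{\sqrt6}{2}u'$, so $h_{yy}=3hu''\le-h$ by Lemma~\ref{lem:conc}. In terms of $g=h_y/h$, this reads
\begin{equation}\label{gy}
g_y\le-(1+g^2).
\end{equation}
At a smooth critical point of $h$, eq.~\eqref{gy} says that the fluctuation along $z$ has $m^2\le-1$, below the AdS$_2$ Breitenlohner-Freedman bound $-\frac14$ \cite{BF}. We need a version of this instability that holds along an arbitrary solution.

Write $\dot y=\tan\theta$ and $c=\cos\theta\in(0,1]$. The equation of motion is $\frac{d}{d\sigma}(rh\sin\theta)=rhg/c$. The second variation under $y\to y+\psi$ is
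\begin{equation}
\int rh\left[c^3\dot\psi^2+2g\sin\theta\,\psi\dot\psi+\frac{g_y+g^2}{c}\,\psi^2\right]d\sigma=\int rh\left[c^3\dot\psi^2+c\,g_y\,\psi^2\right]d\sigma .
\end{equation}
In the second form we integrated the middle term by parts and used the equation of motion.

If this quadratic form is non-negative, Jacobi's condition provides a solution of $\frac{d}{d\sigma}(rhc^3\dot\psi)=rhc\,g_y\psi$ without zeros in $(0,\Sigma)$. Then $v=-c^3\dot\psi/\psi$ is finite on this interval and obeys
\begin{equation}
\dot v=\frac{v^2}{c^3}-c\,g_y-v\left(\frac{\dot r}{r}+g\tan\theta\right).
\end{equation}
We use \eqref{gy}, $|\dot r|\le r$, and $cg^2-vg\tan\theta\ge-v^2(1-c^2)/4c^3$. The result is
\begin{equation}\label{ric}
\dot v\ge\frac{3+c^2}{4c^3}\,v^2+c-|v| .
\end{equation}

For $|v|\le\frac23$, apply the arithmetic-geometric mean inequality to the four terms $3v^2/4c^3$, $c/3$, $c/3$, $c/3$. It gives
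\[
\dot v\ge4\sqrt{|v|/6}-|v| .
\]
For $|v|\ge\frac23$, the derivative with respect to $c$ of the right-hand side of \eqref{ric} is at most $1-\frac52v^2<0$. Its minimum is therefore at $c=1$, and
\[
\dot v\ge v^2-|v|+1 .
\]
Both lower bounds are positive for $v\neq0$, and $\dot v\ge c>0$ at $v=0$. So $v$ is strictly increasing, and
\begin{equation}
\Sigma=\int\frac{dv}{\dot v}\le2\left[\int_0^{2/3}\frac{dv}{4\sqrt{v/6}-v}+\int_{2/3}^\infty\frac{dv}{v^2-v+1}\right]=2\left[2\log2+\frac{2}{\sqrt3}\arctan\left(3\sqrt3\right)\right].
\end{equation}
This is \eqref{sigma0}.\qed

\end{document}
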